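\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\td}{\operatorname{tr.deg.}}
\newcommand{\Sch}{\operatorname{Sch}}

\begin{document}

\title[Schwarzian equations with nonconstant coefficients]{Algebraic relations for Schwarzian equations with nonconstant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bl\'azquez-Sanz, Casale, Freitag and Nagloo proved that a Schwarz triangle equation whose parameters are algebraically independent constants is strongly minimal and strictly disintegrated. We let the parameters be arbitrary elements of a differential field, not all constant. Outside two explicit families the generic type is minimal, and every relation between generic solutions comes from a classical transformation of degree at most six. We prove a corresponding theorem for Schwarzian equations with any number of regular singular points.
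\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be a universal differential field with constants $\CC$, let $R$ be a rational function with coefficients in $\U$, and let $a\in\U$. This paper concerns the algebraic relations between solutions of the \emph{Schwarzian equation}
\begin{equation}\tag{$\star$}\label{star}
S(y)+(y')^2R(y)=a,\qquad S(y)=\left(\frac{y''}{y'}\right)'-\frac12\left(\frac{y''}{y'}\right)^2 .
\end{equation}
The main example is the \emph{Schwarz triangle equation}, in which $R$ is
\[
R_\theta(Y)=\frac12\left(\frac{1-\theta_0^2}{Y^2}+\frac{1-\theta_1^2}{(Y-1)^2}+\frac{\theta_0^2+\theta_1^2-\theta_\infty^2-1}{Y(Y-1)}\right).
\]
In the notation of \cite{BCFN} one has $\theta=(\beta^{-1},\gamma^{-1},\alpha^{-1})$. We describe triples $\theta$ up to the order and the signs of their entries.

When $R$ has constant coefficients, a great deal is known. Freitag and Scanlon \cite{FS} treated the equation of the $j$-function. Casale, Freitag and Nagloo \cite{CFN} proved strong minimality whenever the associated Riccati equation has no algebraic solution, and found all relations for Fuchsian groups of genus zero. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} showed that if the entries of $\theta$ are algebraically independent complex numbers, then distinct nonalgebraic solutions of the triangle equation satisfy no relation at all. Their later Ax-Schanuel theorem \cite{AS} covers simple projective structures on curves of any genus, and \cite{CDFN} gives a short proof of strong minimality for triangle functions.

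The description of the relations in these works rests on the fact that \eqref{star} becomes a linear problem when $y$ is taken as the independent variable. This fails once a coefficient of $R$ is nonconstant. The solutions are then no longer of the form $J(gt)$ with $g\in{\rm PSL}_2(\CC)$, and the parameters cannot be specialized to integers as in \cite{BCFN}. The theorem of DeVilbiss and Freitag \cite{DF} allows nonconstant coefficients, but it concerns equations all of whose coefficients are generic. To our knowledge no case of \eqref{star} with $R\notin\CC(Y)$ has been treated. We prove the following, with no genericity assumption on $\theta$.

\begin{thm}\label{main}
Let $\theta\in\U^3\setminus\CC^3$ and $a\in\U$. The generic type of the triangle equation is minimal if and only if $\theta$ is of neither of the forms $(1,\lambda,\lambda)$ and $(\frac12,\frac12,\lambda)$. When it is minimal, the following hold.
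\begin{enumerate}
\item There is an explicit $\pi_\theta\in\QQ(Y)$ such that, for every differential field $K$ containing $\theta$ and $a$, and all solutions $y_1,\dots,y_n$ none of which satisfies an equation of order at most one over $K$,
\[
\td_K K\gen{y_1,\dots,y_n}=3\cdot\#\{\pi_\theta(y_1),\dots,\pi_\theta(y_n)\}.
\]
\item The degree of $\pi_\theta$ is $2$, $3$, $4$ or $6$ if $\theta$ is of one of the forms
\[
(\lambda,\lambda,\mu),\qquad (\tfrac12,\lambda,2\lambda),\qquad (\tfrac13,\lambda,3\lambda),
\]
and it is $1$ otherwise.
\item If the absolute values of those entries of $\theta$ which lie in $\QQ$ have sum at most $1$, then the equation is strongly minimal. In this case {\rm(1)} applies to all solutions not algebraic over $K$.
\end{enumerate}
\end{thm}

In particular the theorem of \cite{BCFN} remains true when the parameters are not required to be constants (Corollary \ref{cor:generic}). As another example, the triple $(\frac12,\frac13,0)$ gives the equation of the $j$-function, with its infinitely many modular relations. If $0$ is replaced by any nonconstant function, the equation is still strongly minimal and none of these relations survives. We also decide when two such equations are orthogonal (Theorem \ref{thm:triangle}).

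Most of our arguments are not special to three singular points. In Section \ref{sec:eq} we introduce a weak form of the Riccati hypothesis of \cite{BCFN}. We show that it holds for \emph{every} $R\notin\CC(Y)$ whose singular points are regular and constant, and for many $R$ with moving poles. Under this hypothesis, Section \ref{sec:min} characterizes minimality of the generic type. Section \ref{sec:rel} shows that, for regular singular points, all relations come from a single rational function with constant coefficients. The main new ingredient is Lemma \ref{lem:key}, a logarithmic obstruction at $y''/y'=\infty$ which is present because $R$ is nonconstant. Section \ref{sec:tri} deduces Theorem \ref{main}.

Some of the techniques have earlier sources. Freezing the coefficients by letting $y'$ tend to infinity is a form of Painlev\'e's $\alpha$-method \cite{Pai}, and weights and leading terms were used for the first Painlev\'e equation by Umemura \cite{Ume} and Nishioka \cite{Nis}. The first half of the proof of Lemma \ref{lem:two} follows \cite[Section 3]{CDFN}. Vector fields spanning $\mathfrak{sl}_2$ play a central role in \cite{CFN,BCFN}.

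We leave two questions open. We do not know whether the condition in Theorem \ref{main}(3) is needed, that is, whether special solutions of order one can exist when it fails. We also do not classify the relations for equations with irregular singular points.

\section{Model theory and differential algebra}

We write $\partial$ or $'$ for the derivation of $\U$. The letter $K$ denotes an algebraically closed differential subfield containing the coefficients of the equations under discussion. We take $K$ countable in proofs, which is harmless because an algebraic relation has finitely many coefficients. Solutions of \eqref{star} are understood to satisfy $y'\ne0$ and not to be poles of $R$.

\begin{defn}
The \emph{order} of $y$ over $K$ is $\td_KK\gen y$. A solution of \eqref{star} is \emph{generic} over $K$ if it has order $3$.
\begin{enumerate}
\item The generic type is \emph{minimal} if a solution which is generic over $K$ has order $0$ or $3$ over every extension of $K$.
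\item The equation is \emph{strongly minimal} if every solution has order $0$ or $3$ over every $K$.
\item It is \emph{strictly disintegrated} if $\td_KK\gen{y_1,\dots,y_n}=3n$ for every $K$ and all distinct solutions $y_1,\dots,y_n\notin K$.
\end{enumerate}
\end{defn}

A nonalgebraic stationary type of finite Lascar rank is nonorthogonal to a minimal type \cite[Chapter 2, Lemma 5.1]{GST}. So, after enlarging $K$, a generic solution $y$ has a realization of a minimal type in $K\gen y^{alg}$. This gives the following criterion.

\begin{fct}\label{fct:min}
Suppose that for every $K$ and every solution $y$ generic over $K$, no differential field between $K$ and $K\gen y^{alg}$ has transcendence degree $1$ or $2$ over $K$. Then the generic type is minimal.
\end{fct}

We often expand algebraic functions in Puiseux series. Derivations extend uniquely to algebraic extensions, so they can be computed term by term on these expansions.

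\section{The Schwarzian equation}\label{sec:eq}

\subsection{Notation and the constant case}

For $g\in\U(Y)^{alg}$ we write $g_Y$ for the derivative with respect to $Y$, and $S_Y$ for the corresponding Schwarzian. We write $g\mapsto\dot g$ for the derivation which extends $\partial$ and kills $Y$. These two derivations commute. Throughout the paper
\[
Q=\dot R,
\]
and $R$ is called \emph{nonconstant} if $Q\neq0$, that is, if $R\notin\CC(Y)$.

For $\phi\in\CC(Y)^{alg}\setminus\CC$ put $\phi^*R=R(\phi)\phi_Y^2+S_Y(\phi)$. By the chain rule, $y$ solves the equation with data $(\phi^*R,a)$ if and only if $\phi(y)$ solves the equation with data $(R,a)$.

We call $R$ \emph{Fuchsian} if its poles have order at most $2$ and $R=O(Y^{-2})$ at infinity. Its \emph{exponent} $\theta_c$ at a point $c$ is then defined up to sign by $R=\frac12(1-\theta_c^2)(Y-c)^{-2}+\cdots$, and at infinity by $R=\frac12(1-\theta_\infty^2)Y^{-2}+\cdots$.

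\begin{rem}\label{rem:time}
Choose $t$ with $S(t)=a$ and adjoin it to $K$. With respect to the derivation $\partial/t'$, equation \eqref{star} has the same $R$ and has right-hand side $0$, while $Q$ becomes $Q/t'$. We may choose $t$ independent over $K$ from any given solutions. This allows us to assume $a=0$ for one equation at a time.
\end{rem}

The result which we extend is the following.\footnote{For $a\neq0$ the statement in \cite{BCFN} is printed with parameters independent over $\CC$. The proof given there is for complex parameters independent over $\QQ$.}

\begin{fct}[{\cite[Section 4]{BCFN}}]\label{fct:generic}
If the entries of $\theta\in\CC^3$ are algebraically independent over $\QQ$, then for every $a\in\U$ the triangle equation is strongly minimal and strictly disintegrated.
\end{fct}

\subsection{The weak Riccati hypothesis}

We normalize the Riccati equation as
\begin{equation}\label{ric}
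w_Y+\tfrac12w^2+R=0 .
\end{equation}
Its solutions are the functions $2\psi_Y/\psi$ with $\psi_{YY}+\frac12R\psi=0$.

\begin{defn}
We say that $R$ satisfies the \emph{weak Riccati hypothesis} (H) if there are no $w,g\in\U(Y)^{alg}$ such that $w$ solves \eqref{ric} and $\dot w=g_Y$.
\end{defn}

Under (H), no solution of \eqref{ric} has the form $c\,g_Y/g$ with $c\in\CC$ and $g$ algebraic. We will use this repeatedly.

The hypothesis holds if \eqref{ric} has no algebraic solution. It also holds if $R$ is Fuchsian with a nonconstant exponent $\theta_c$. Indeed, an algebraic solution then has residue $1\pm\theta_c$ at $c$ (up to sign if $c=\infty$), so $\dot w$ has a nonzero residue. When the poles are constant, no further assumption is needed.

\begin{prop}\label{prop:H}
A nonconstant Fuchsian $R$ whose poles lie in $\CC$ satisfies {\rm(H)}.
\end{prop}

\begin{proof}
Suppose that $w$ is an algebraic solution of \eqref{ric} with $\dot w=g_Y$. At a finite point where $R$ is regular, $w=2\psi_Y/\psi$ for a power series solution $\psi$ of the linear equation. So $w$ is unramified there, and has at worst a simple pole with residue $2$. Finite covers of a punctured line do not change under extension of algebraically closed fields of characteristic zero. Hence $\U(Y,w)=\U(X)$ for a smooth projective curve $X$ over $\CC$, with $Y\in\CC(X)$. Taking a trace, we may assume $g\in\U(X)$. Since $R$ is Fuchsian, \eqref{ric} shows that $w\,dY$ has only simple poles.

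Let $x_1,\dots,x_m$ be the poles of $w\,dY$ outside $X(\CC)$, and put $c_j=Y(x_j)$. At $x_j$ we have $g=-2c_j'/(Y-c_j)+O(1)$. Elsewhere $\dot w\,dY$ has at most simple poles, so $g$ is regular. The residue theorem gives
\[
\sum_j c_j'\,\frac{\omega}{dY}(x_j)=0
\]
for every holomorphic form $\omega$ on $X$. This says that the class of $\sum x_j$ in ${\rm Pic}^m(X)(\U)$ has derivative zero, so it is a $\CC$-point. Hence there is $f\in\U(X)$ whose divisor differs from $\sum x_j$ by a divisor supported on $X(\CC)$.

Put $w_0=w-2f_Y/f$. The poles of $w_0\,dY$ are simple and constant. Thus $\dot w_0\,dY=d(g-2\dot f/f)$ is exact with at most simple poles, and so it vanishes. Therefore $w_0\in\CC(X)$.

Let $v$ be a valuation of $\U$ which is trivial on $\CC$. Extend it to $\U(X)$ by the Gauss rule $v(\sum b_ie_i)=\min v(b_i)$, for $b_i\in\U$ and $\CC$-linearly independent $e_i\in\CC(X)$. Then $v(h_Y)\geq v(h)$ for all $h$. It follows that $v(w)\geq0$, and then $v(R)\geq0$ by \eqref{ric}. The denominator of $R$ lies in $\CC[Y]$, so the coefficients of its numerator belong to every valuation ring of $\U$ containing $\CC$. They are therefore in $\CC$, a contradiction.
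\end{proof}

\subsection{Separable equations}

For a nonzero algebraic function $q$ put
\[
\Sch(q)=S_Y\Big(\int\sqrt q\,dY\Big)=\frac{q_{YY}}{2q}-\frac{5q_Y^2}{8q^2}.
\]

\begin{defn}
We call $R$ \emph{separable} if $R=\Sch(q)+\lambda q$ for some nonzero $q\in\CC(Y)$ and some $\lambda\in\U$.
\end{defn}

In this case $P=\sqrt{q(y)}\,y'$ satisfies the second order equation
\begin{equation}\label{erm}
(P'/P)'-\tfrac12(P'/P)^2+\lambda P^2=a ,
\end{equation}
so the generic type is not minimal. The next lemma will be used to recognize separable equations.

\begin{lem}\label{lem:sep}
Let $R$ be nonconstant and satisfy {\rm(H)}. Suppose that $R=\Sch(\xi^{-2})-\frac12\xi^{-2}$ with $\xi\in\U(Y)^{alg}$, and that $f=Q\xi^2$ satisfies $\xi f_Y=\nu f$ for some $\nu\in\U$. Then $R$ is separable.
\end{lem}

\begin{proof}
The first assumption reads
\begin{equation}\label{xi}
2\xi\xi_{YY}-\xi_Y^2+2R\xi^2=-1,
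\end{equation}
and says that $w_\pm=(\xi_Y\pm1)/\xi$ solve \eqref{ric}. Let $\Xi=\xi\,\partial/\partial Y$. If $\Xi g=\pm g$ with $g\neq0$ algebraic, then $w_\pm=(\xi g)_Y/(\xi g)$, contrary to (H). So $\Xi^2-1$ is injective on $\U(Y)^{alg}$. In particular $\nu^2\ne1$.

Put $\eta=\dot\xi/\xi$. Applying the dot to \eqref{xi} gives $(\Xi^2-1)\eta=-f$, so $\eta=f/(1-\nu^2)$. If $\nu\neq0$, then $\dot w_+=\eta_Y-\eta/\xi=(\eta-\eta/\nu)_Y$, contrary to (H). Hence $\nu=0$ and $f,\eta\in\U$.

Thus $\xi^{-2}=Q/f$ is rational. Write it as $\kappa q$, where $\kappa\in\U$ and $q$ is a quotient of monic polynomials. Then $\dot q/q$ lies in $\U$ and vanishes at $Y=\infty$. So $q\in\CC(Y)$.
\end{proof}

\section{Minimality}\label{sec:min}

Let $y,p,u$ be independent over $K$, and put
\[
k=K(y)^{alg},\qquad M=k(p)^{alg},\qquad F=M(u)^{alg}.
\]
We identify $y$ with $Y$, and extend the dot to $F$ so that it kills $p$ and $u$. Give $F$ the derivation
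\begin{equation}\label{der}
g'=\dot g+p\,g_y+up\,g_p+(\tfrac12u^2-Rp^2+a)\,g_u .
\end{equation}
Then $F$ is isomorphic to $K\gen y^{alg}$ for a generic solution $y$, with $p=y'$ and $u=y''/y'$.

\subsection{Solutions of order two}

\begin{lem}\label{lem:two}
If $R$ satisfies {\rm(H)}, then no $\beta\in M$ satisfies
\[
\dot\beta+p\beta_y+\beta p\beta_p=\tfrac12\beta^2-Rp^2+a .
\]
Consequently no solution of \eqref{star} has order two over $K$.
\end{lem}

\begin{proof}
Expand $\beta$ in decreasing powers of $p$ over $k$. A leading term $hp^j$ with $j>1$ would give $jh^2=\frac12h^2$, which is impossible. So $\beta=wp+v$, where $w\in k$ and $v$ has degree less than $1$. The terms of degree $2$ show that $w$ solves \eqref{ric}, and the equation becomes
\[
\dot v+pv_y+(wp+v)pv_p=\tfrac12v^2-\dot wp+a .
\]
If $v$ has leading term $hp^j$ with $0<j<1$, the terms of degree $j+1$ give $w=-h_y/(jh)$. Otherwise $v$ is the sum of some $h\in k$ and terms of negative degree, and the terms of degree $1$ give $\dot w=-h_y$. Both conclusions contradict (H).

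For a solution of order two, $y$ and $y'$ are independent and $y''/y'$ would be such a $\beta$.
\end{proof}

\subsection{The generic type}

Consider the $K$-linear derivations
\[
D=p\,\partial_y+up\,\partial_p+(\tfrac12u^2-Rp^2)\,\partial_u,\qquad E=p\,\partial_p+u\,\partial_u .
\]
The first describes the equation with $a=0$ and with frozen coefficients. Put $w=u/p$, and say that $p^mh$ has \emph{weight} $m$ if $h\in k(w)^{alg}$. We have
\begin{equation}\label{Dw}
D(p^mh)=p^{m+1}\big(h_y+mwh-(\tfrac12w^2+R)h_w\big).
\end{equation}
If $w_i\in k$ solves \eqref{ric}, then
\[
T_i=\frac{-2}{p(w-w_i)}
\]
has weight $-1$ and satisfies $DT_i=1$.

\begin{lem}\label{lem:frozen}
Assume {\rm(H)}.
\begin{enumerate}
\item An element of weight $0$ killed by $D$ lies in $K$.
\item Let $B_0$ and $\Delta_0$ have weights $-1$ and $-2$, with $DB_0=1$ and $D\Delta_0=0$. Then \eqref{ric} has one or two solutions $w_i$ in $k$, and $B_0=\sum\gamma_iT_i$ with $\gamma_i\in K$ and $\sum\gamma_i=1$. Moreover $\Delta_0=0$ if there is one solution, and $\Delta_0\in K\cdot(T_1-T_2)^2$ if there are two.
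\end{enumerate}
\end{lem}

\begin{proof}
Two distinct solutions of \eqref{ric} satisfy
\begin{equation}\label{diff}
(w_i-w_j)_y=-\tfrac12(w_i+w_j)(w_i-w_j).
\end{equation}
If there were three solutions in $k$, each would therefore be the logarithmic derivative of an element of $k$, contrary to (H). So there are at most two.

Regard $h$ as an algebraic function of $w$ over $k$. If $h$ has a pole above $w=\beta$, and $\beta\in k$ does not solve \eqref{ric}, then by \eqref{Dw} the function $D(p^mh)$ also has a pole there. Hence if $D(p^mh)\in K$, the finite poles of $h$ lie above solutions of \eqref{ric}.

For (1), suppose $Dh=0$ and $h\notin k$. The poles of the functions $1/(h-\kappa)$, for $\kappa\in K$, then give infinitely many solutions. So $h\in k$ and $h_y=0$, which means $h\in K$.

For (2), the normalized trace of $B_0$ is $p^{-1}h$ with $h\in k(w)$ and $D(p^{-1}h)=1$. If $h$ were a polynomial of degree $j$, then $D(p^{-1}h)$ would have degree $j+1$ in $w$. So $h$ has a finite pole, and there is a solution $w_1$. The element $B_0-T_1$ is killed by $D$. If there is a second solution, the assertions follow from (1) on dividing by powers of $T_1-T_2$.

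If $w_1$ is the only solution, it suffices to show that $D$ kills no nonzero element of negative integer weight. The norm of such an element would be $p^mg\,(w-w_1)^n$ with $g\in k^\times$ and $m<0$. By \eqref{Dw} we would have $mw+g_y/g=\frac n2(w+w_1)$. Thus $w_1=g_y/(mg)$, contrary to (H).
\end{proof}

\begin{thm}\label{thm:min}
Let $R\in\U(Y)$ be nonconstant and satisfy {\rm(H)}, and let $a\in\U$. The generic type of \eqref{star} is minimal if and only if $R$ is not separable.
\end{thm}

\begin{proof}
One direction follows from \eqref{erm}. Suppose that the generic type is not minimal. We may assume $a=0$. By Fact \ref{fct:min}, for a suitable $K$ there is a differential field $K\subset L\subset F$ of transcendence degree $1$ or $2$ over $K$. Lemma \ref{lem:two}, applied over $L^{alg}$, shows that this degree is $2$.

Expand the elements of $F$ in decreasing powers of $p$ over $k(w)^{alg}$. In this proof $\deg$ is the degree in $p$. The residue field of $F$ has transcendence degree $2$ over $K$, while $\td_LF=1$. So there is $\zeta\in L$ of degree $0$ whose leading term is not in $K$. By Lemma \ref{lem:frozen}(1), both $D\zeta$ and $\zeta'=\dot\zeta+D\zeta$ have degree $1$.

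We look for a derivation $Z=AD+BE+\partial_u$ with $Z\zeta=Z\zeta'=0$. We have
\[
\deg E\zeta<0,\quad \deg E\zeta'=1,\quad \deg D\zeta'\le2,\quad \deg\zeta_u\le-1,\quad \deg(\zeta')_u\le0 .
\]
The determinant $D\zeta\cdot E\zeta'-E\zeta\cdot D\zeta'$ therefore has degree $2$. Cramer's rule gives a solution with $\deg A\le-2$ and $\deg B\le-1$. The nonvanishing of the determinant also shows that $\zeta,\zeta'$ is a transcendence basis of $L$ over $K$. So $Z$ spans the derivations of $F$ which kill $L$.

Since $L$ is a differential field, $[\partial,Z]$ is a multiple of $Z$. From
\[
[\partial,D]=-Qp^2\partial_u,\qquad[\partial,E]=-D,\qquad[\partial,\partial_u]=-E
\]
we obtain $A'=B-Qp^2A^2$ and $B'=1-Qp^2AB$. Hence $\Delta=B^2-2A$ satisfies
\[
\Delta'=-\tfrac12Qp^2(B^4-\Delta^2).
\]
Let $B_0$ be the term of weight $-1$ in $B$. Let $\Delta_0$ and $\Delta_1$ be the terms of weights $-2$ and $-3$ in $\Delta$. Comparing weights gives $DB_0=1$, $D\Delta_0=0$ and
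\begin{equation}\label{Delta}
D\Delta_1=-\dot\Delta_0-\tfrac12Qp^2(B_0^4-\Delta_0^2).
\end{equation}

We now expand at $w=\infty$. In the notation of Lemma \ref{lem:frozen}(2), put $w_0=\sum\gamma_iw_i$. That lemma and \eqref{diff} give, for some $e\in k$,
\[
B_0=-2p^{-1}(w^{-1}+w_0w^{-2}+\cdots),\qquad \Delta_0=p^{-2}(e\,w^{-4}-2e_yw^{-5}+\cdots).
\]
Writing $\Delta_1=p^{-3}h$, equation \eqref{Delta} becomes
\[
h_y-3wh-(\tfrac12w^2+R)h_w=-(8Q+\dot e)\,w^{-4}+(2\dot e_y-32Qw_0)\,w^{-5}+\cdots .
\]
The operator on the left sends $cw^j$ to $-\frac{j+6}2cw^{j+1}+c_yw^j-jRcw^{j-1}$. We may discard the nonintegral powers of $w$ in $h$. Then $h=cw^{-5}+O(w^{-6})$, with
\[
c=16Q+2\dot e,\qquad c_y=2\dot e_y-32Qw_0 .
\]
It follows that $Q_y=-2w_0Q$.

If \eqref{ric} had only one solution, it would equal $-Q_y/(2Q)$, contrary to (H). So there are two. Put $\xi=2/(w_1-w_2)$. By \eqref{diff} the two solutions are $(\xi_y\pm1)/\xi$, so $R=\Sch(\xi^{-2})-\frac12\xi^{-2}$ and $w_0=(\xi_y+\gamma_1-\gamma_2)/\xi$. Thus $f=Q\xi^2$ satisfies $\xi f_y=2(\gamma_2-\gamma_1)f$. By Lemma \ref{lem:sep}, $R$ is separable.
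\end{proof}

\subsection{Strong minimality}

For Fuchsian $R$, put $r_c=|\theta_c|$ if $\theta_c\in\QQ$, and $r_c=0$ otherwise. Thus $r_c=1$ for all but finitely many $c\in\mathbb P^1$.

\begin{prop}\label{prop:sm}
Let $R$ be nonconstant, Fuchsian and not separable, with poles in $\CC$. If $\sum_{c\in\mathbb P^1}(1-r_c)\geq2$, then \eqref{star} is strongly minimal for every $a$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:H} and Lemma \ref{lem:two}, we need only exclude a solution $y$ of order one. For such a solution $y'$ is a nonzero element of $k$. Let $h(y-c)^m$ be the leading term of one of its expansions at $c\in K$.

Suppose that $m<0$, or that $c'=0$ and $m<1$. Then the coefficient of $(y-c)^{2m-2}$ in $S(y)+(y')^2R(y)$ is $\frac12h^2\big((m-1)^2-\theta_c^2\big)$, and it must vanish. Since $\theta_c=1$ when $c'\ne0$, we get $m\geq1-r_c$ in all cases. The same argument applied to $1/y$ gives $y'=O(y^{1+r_\infty})$ at infinity.

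Put $\xi=\prod_{c\neq\infty}(y-c)^{1-r_c}$. By the assumption on the $r_c$, the algebraic function $y'/\xi$ has no poles, so it lies in $K$. Substituting in \eqref{star} gives $R=\Sch(\xi^{-2})+\lambda\xi^{-2}$ with $\lambda\in K$. Since $0\neq Q=\lambda'\xi^{-2}$, the function $\xi^{-2}$ is rational. So $R$ is separable, a contradiction.
\end{proof}

\section{Algebraic relations between solutions}\label{sec:rel}

\subsection{An obstruction at infinity}

Let $\mathcal P=\bigcup_nM((u^{-1/n}))$, with the derivation \eqref{der}. From now on $\deg$ is the degree in $u$. For $h\in M$ we have
\begin{equation}\label{termwise}
(hu^{-j})'=(ph_p-\tfrac j2h)\,u^{1-j}+(\dot h+ph_y)\,u^{-j}-j(a-Rp^2)h\,u^{-1-j}.
\end{equation}
In particular $\deg g'\leq\deg g+1$ for all $g\in\mathcal P$.

\begin{lem}\label{lem:key}
Let $R$ be nonconstant. If $x\in\mathcal P$ and $\deg x\leq-1$, then $\deg(x'\pm1)\geq-3$.
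\end{lem}

\begin{proof}
Changing the sign of $x$ if necessary, suppose that $x=\sum_{j\geq1}h_ju^{-j}$ and $\deg(x'-1)<-3$. Put $\Lambda=p\,\partial_p$ and $\delta h=\dot h+ph_y$. By \eqref{termwise},
\begin{align*}
(\Lambda-\tfrac12)h_1&=1, & (\Lambda-\tfrac32)h_3&=-\delta h_2+(a-Rp^2)h_1,\\
(\Lambda-1)h_2&=-\delta h_1, & (\Lambda-2)h_4&=-\delta h_3+2(a-Rp^2)h_2 .
\end{align*}
Expand the $h_j$ in Puiseux series in $p$ over $k$. The equations are linear with coefficients in $k[p]$, so they remain true if we discard all nonintegral powers of $p$. The equations for $h_1,h_2,h_3$ then give, for some $c\in k$,
\[
h_1=-2,\qquad h_2=cp,\qquad h_3=\tfrac43a+2\dot c\,p+(4R-2c_y)p^2 .
\]
In the equation for $h_4$, the coefficient of $p^2$ is $0$ on the left and $-4Q$ on the right. This contradicts $Q\neq0$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $R$ be nonconstant, and let $g\in\mathcal P$ be nonzero with $\deg g'=\deg g+1$. Then $\deg g^{(n)}-n$ does not tend to $-\infty$.
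\end{lem}

\begin{proof}
The sequence $d_n=\deg g^{(n)}-n$ is nonincreasing, and $d_0=d_1$. Suppose that it tends to $-\infty$. Replacing $g$ by one of its derivatives, we may assume $d_0=d_1>d_2$. All the $g^{(n)}$ lie in one complete field $M((u^{-1/N}))$, and the series $G(X)=\sum g^{(n)}X^n/n!$ converges for $\deg X\leq-1$. By Hensel's lemma it has a simple zero $x$ of degree $-1$. Differentiating $G(x)=0$ gives $G_X(x)(1+x')=0$. So $x'=-1$, contrary to Lemma \ref{lem:key}.
\end{proof}

\subsection{Relations involve no derivatives}

\begin{thm}\label{thm:rel}
Let $R$ be nonconstant and satisfy {\rm(H)}, and let $\tilde R\in\U(Y)$ be Fuchsian. Let $y$ and $z$ be solutions, each generic over $K$, of the equations with data $(R,a)$ and $(\tilde R,\tilde a)$. If $z\in K\gen y^{alg}$, then $z=\phi(y)$ for some $\phi\in\CC(Y)^{alg}$. Moreover $R=\phi^*\tilde R$ and $a=\tilde a$.
\end{thm}

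\begin{proof}
By Remark \ref{rem:time} we may assume $\tilde a=0$. We regard $z$ as an element of $F$, and first show that $z_u=0$. Suppose not. We will prove that
\[
\rho=z_u/z',
\]
viewed as an algebraic function of $u$ over $M$, has no finite poles and vanishes above $u=\infty$. This forces $\rho=0$, a contradiction.

\smallskip
\emph{Step 1: $\rho$ has no finite poles.}
Let $\beta\in M$, and expand in increasing powers of $x=u-\beta$. By Lemma \ref{lem:two} we have $x'=b+O(x)$ with $b\in M^\times$. So $(hx^n)'=nbh\,x^{n-1}+O(x^n)$ for $h\in M$. In particular, if $z'$ vanishes to order $m>0$, then
\begin{equation}\label{pole}
S(z)=-\tfrac12m(m+2)\,b^2x^{-2}+\cdots .
\end{equation}

Let $n$ be the least nonzero exponent in the expansion of $z$, and let $m$ be the order of $z'$. If $\rho$ has a pole, then $m>n-1$. For $n<1$ we have $m=n-1$, so we must have $n\geq1$ and $m>0$. Since $\tilde R$ is Fuchsian, $(z')^2\tilde R(z)$ has order at least $2m-2n>-2$. Together with \eqref{pole}, this contradicts the equation for $z$.

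\smallskip
\emph{Step 2: $\rho$ vanishes at infinity.}
Fix an embedding of $F$ in $\mathcal P$ over $M(u)$, and suppose $\deg\rho\geq0$. If $\deg z\leq0$ and the coefficient of $u^0$ in $z$ lies in $K$, let $c$ be that coefficient. Otherwise let $c=0$. Put
\[
f=z-c,\qquad P=z'/f,\qquad U=z''/z',\qquad V=c'/f .
\]
Let $\mathcal O$ be the ring of those $g\in K(X)$ with $\deg g(f)\leq0$. According as $\deg f$ is negative, zero or positive, $\mathcal O$ is the local ring at $0$, the field $K(X)$, or the local ring at $\infty$. In each case it is stable under $X\,d/dX$ and under differentiation of the coefficients. It contains $X^2\tilde R(c+X)$ because $\tilde R$ is Fuchsian.

Since $\deg f_u\leq\deg f-1$ and $\deg\rho\geq0$, we have $\deg P\leq-1$. Therefore
\begin{equation}\label{small}
U'-\tfrac12U^2=S(z)=-f^2\tilde R(z)\,P^2,\qquad\deg S(z)\leq-2 .
\end{equation}
Both $U$ and $V=P-f'/f$ have degree at most $1$. There are three cases.

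\emph{(a) $\deg U=1$.} The element $x=-2/U$ has degree $-1$, and $x'-1=2S(z)/U^2$ has degree at most $-4$.\emph{(b) $\deg U<1$ and $\deg V=1$.} Here $c'\neq0$, $\deg f=-1$ and $\deg z'\leq-2$. By Hensel's lemma the equation
\[
z+\frac{z'x}{1-Ux/2}=\sum_{n\geq0}\frac{c^{(n)}}{n!}x^n
\]
has a solution $x=f/c'+\cdots$ of degree $-1$. Put $N=1-Ux/2$, which has degree $0$. Differentiating the equation gives
\[
\Big(\frac{z'}{N^2}-\sum_{n\geq0}\frac{c^{(n+1)}}{n!}x^n\Big)(1+x')=-\frac{S(z)\,z'x^2}{2N^2}.
\]
The first factor has degree $0$, so $\deg(1+x')\leq-6$.

Cases (a) and (b) both contradict Lemma \ref{lem:key}.

\emph{(c) $\deg U<1$ and $\deg V<1$.} Put $\kappa=\max(0,\deg U,\deg V)<1$. Let $\mathcal F_n$ be the set of polynomials of total degree at most $n$ in $P,U,V$, with coefficients $g(f)$ for $g\in\mathcal O$. Its elements satisfy $\deg\leq n\kappa$. We have
\[
f'=f(P-V),\qquad P'=P(U-P+V),\qquad V'=V(c''/c'-P+V),
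\]
where the last formula is omitted if $c'=0$. These formulas and \eqref{small} show that differentiation maps $f^j\mathcal F_n$ into $f^j\mathcal F_{n+1}$. Hence $\deg g^{(n)}\leq n\kappa+O(1)$ for each $g\in K[z,z',z'']$.

By Lemma \ref{lem:growth}, every nonzero $g\in K[z,z',z'']$ therefore satisfies $\deg g'<\deg g+1$. By \eqref{termwise}, its leading term is killed by the derivation $D_*=up\,\partial_p+\frac12u^2\partial_u$. Since $z$ is generic, there is a nontrivial relation $\sum g_iu^i=0$ with $g_i\in K[z,z',z'']$. The terms of highest degree in this relation show that $u$ is algebraic over the constants of $D_*$. This is impossible, because $D_*u\neq0$.

\smallskip
\emph{Step 3: conclusion.}
We now know that $z\in M$, so $z'=\dot z+pz_y+pz_pu$. If $z_p\neq0$, then $z'$ has a simple zero at some $u=\beta$. By \eqref{pole}, $S(z)$ has a pole there, whereas $(z')^2\tilde R(z)$ is a polynomial in $u$. Hence $z_p=0$ and $z\in k$.

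Put $r=pz_y/z'$, which is nonzero. From \eqref{der} we get $z''=pz_yu+O(1)$ and $z'''=\frac32pz_yu^2+O(u)$. Thus
\[
S(z)=\tfrac32\,r(1-r)u^2+O(u).
\]
But $S(z)=-(z')^2\tilde R(z)$ does not involve $u$. So $r=1$, which means $\dot z=0$. The minimal polynomial of $z$ over $K(y)$ therefore has its coefficients in $\CC(y)$, and $z=\phi(y)$ with $\phi\in\CC(Y)^{alg}$. The chain rule now gives $p^2(\phi^*\tilde R-R)(y)=\tilde a-a$. Since $p$ is transcendental over $k$, both sides vanish.
\end{proof}

The theorem allows $\tilde R$ to be constant, and then the identity $R=\phi^*\tilde R$ is impossible. So the minimal types of Theorem \ref{thm:min} are orthogonal to the equations of the genus zero Fuchsian groups studied in \cite{CFN}.

\subsection{Orthogonality}

\begin{defn}
We call $R$ \emph{admissible} if it is nonconstant, Fuchsian, not separable, and satisfies (H).
\end{defn}

The last condition is automatic if the poles of $R$ are constant, if some exponent is nonconstant, or if \eqref{ric} has no algebraic solution.

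\begin{thm}\label{thm:core}
To each admissible $R$ one can attach $\pi\in\CC(Y)\setminus\CC$ and $R^\circ\in\U(Y)$, with $R=\pi^*R^\circ$, so that the following holds. Let $y_1,\dots,y_n$ be solutions of the equations with data $(R_i,a_i)$, where each $R_i$ is admissible. Suppose that each $y_i$ has order at least two over $K$. Then
\[
\td_KK\gen{y_1,\dots,y_n}=3\cdot\#\big\{\big(R_i^\circ,\,a_i,\,\pi_i(y_i)\big):1\leq i\leq n\big\}.
\]
\end{thm}

In particular the generic types are geometrically trivial, and two of them are nonorthogonal exactly when they have the same $R^\circ$ and the same $a$. A generic solution is dependent on exactly $\deg\pi$ generic solutions of its own equation, itself included. So there is no analogue of the infinitely many Hecke correspondences of the constant case.

\begin{proof}
Let $R$ be admissible, and put
\[
I=\big(R-\Sch(Q)\big)/Q\in\U(Y).
\]
If $I=0$, then $-Q_Y/(2Q)$ solves \eqref{ric}, contrary to (H). If $I\in\U^\times$, then Lemma \ref{lem:sep} applies to $\xi=(-2IQ)^{-1/2}$ with $\nu=0$, and $R$ is separable. Hence $I\notin\U$.

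Let $\Omega=\CC(Y)^{alg}$, and extend each $\sigma\in{\rm Aut}(\Omega/\CC)$ to the fraction field of $\U\otimes_\CC\Omega$ so that it fixes $\U$. By the chain rule,
\[
\sigma\cdot R=\sigma(R)\,(\sigma Y)_Y^2+S_Y(\sigma Y)
\]
defines an action of ${\rm Aut}(\Omega/\CC)$. For rational $R$ we have $\sigma\cdot R=(\sigma Y)^*R$. Let $G$ be the stabilizer of $R$. It contains ${\rm Gal}(\Omega/\CC(Y))$.

If $\phi^*R=R$, applying the dot gives $Q(\phi)\phi_Y^2=Q$. It follows that $\phi^*\Sch(Q)=\Sch(Q)$ and $I(\phi)=I(Y)$. So the orbit $GY$ is finite, say of size $d$. The fixed field of $G$ is then a subfield of index $d$ in $\CC(Y)$. By L\"uroth's theorem it equals $\CC(\pi)$ for some $\pi$ of degree $d$.

The element $(R-S_Y\pi)/\pi_Y^2$ of $\U(Y)$ is fixed by $G$, and $GY$ consists of all $d$ conjugates of $Y$ over $\U(\pi)$. So this element is $R^\circ(\pi)$ for some $R^\circ\in\U(Y)$, and $R=\pi^*R^\circ$. We are free to compose $\pi$ with an element of ${\rm PGL}_2(\CC)$. We do so in such a way that $R^\circ$ is a representative, fixed once and for all, of its ${\rm PGL}_2(\CC)$-orbit. If $h\in{\rm PGL}_2(\CC)$ and $h^*R^\circ=R^\circ$, then any automorphism of $\Omega$ sending $\pi$ to $h(\pi)$ lies in $G$. Hence $h$ is the identity.

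By Lemma \ref{lem:two} each $y_i$ is generic over $K$. By Theorem \ref{thm:min} it remains generic when finitely many constants are adjoined to $K$, since each constant lowers the order by at most one. Two solutions which give the same triple are interalgebraic over such an extension. Solutions which are independent over $K$ stay independent over it, for the same reason. So two solutions with the same triple are dependent, and hence interalgebraic, over $K$.

It remains to show that solutions with distinct triples are independent. Suppose that $y_1,\dots,y_m$ is a minimal dependent subfamily, and put $K_1=K\gen{y_3,\dots,y_m}^{alg}$. Both $y_1$ and $y_2$ are generic over $K_1$, and $y_2\in K_1\gen{y_1}^{alg}$ by Theorem \ref{thm:min}. Theorem \ref{thm:rel} gives $y_2=\phi(y_1)$, $R_1=\phi^*R_2$ and $a_1=a_2$.

An automorphism of $\Omega$ sending $Y$ to $\phi$ conjugates the stabilizer of $R_2$ to that of $R_1$. Comparing fixed fields, we get $\pi_2(\phi)=h(\pi_1)$ for some $h\in{\rm PGL}_2(\CC)$, and then $R_1^\circ=h^*R_2^\circ$. By our normalization $R_1^\circ=R_2^\circ$ and $h$ is the identity. So $y_1$ and $y_2$ give the same triple.
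\end{proof}

\section{The Schwarz triangle equation}\label{sec:tri}

A Fuchsian $R$ with no singular point outside $\{0,1,\infty\}$ is determined by its three exponents, so it equals some $R_\theta$. We first find the admissible triples.

\begin{lem}\label{lem:septri}
Let $\theta\in\U^3\setminus\CC^3$. Then $R_\theta$ is separable if $\theta$ has the form $(1,\lambda,\lambda)$ or $(\frac12,\frac12,\lambda)$, and it is admissible otherwise.
\end{lem}

\begin{proof}
The hypothesis (H) holds because some exponent is nonconstant. Suppose that $R_\theta=\Sch(q)+\kappa q$ with $q\in\CC(Y)$. Then $0\neq Q=\kappa'q$. So the quadratic differential $q\,dY^2$ has poles of order at most $2$, all in $\{0,1,\infty\}$. It has no zero outside this set, since $\Sch(q)$ has a double pole at every zero of $q$.

The orders of $q\,dY^2$ sum to $-4$, so they are $(0,-2,-2)$ or $(-1,-1,-2)$. After permuting the three points, $q$ is a multiple of $1/Y^2$ or of $1/(Y(Y-1))$. As $\kappa$ varies, these give exactly the triples $(1,\lambda,\lambda)$ and $(\frac12,\frac12,\lambda)$.
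\end{proof}

Under pullback, an exponent is multiplied by the ramification index. The map $4Y(1-Y)$ pulls the triple $(\lambda,\frac12,\frac\mu2)$ back to $(\lambda,\lambda,\mu)$. The maps
\[
Y(4Y-3)^2\qquad\text{and}\qquad 64Y(1-Y)^3/(1+8Y)^3
\]
pull $(\lambda,\frac12,\frac13)$ back to $(\frac12,\lambda,2\lambda)$ and $(\frac13,\lambda,3\lambda)$ respectively, up to a M\"obius transformation over $\QQ$. The converse belongs to the classification of rational transformations of the hypergeometric equation, due to Goursat \cite{Gou} and Vid\=unas \cite[Section 3 and Table 1]{Vid}. It holds over $\U$ by the Lefschetz principle.

\begin{fct}\label{fct:goursat}
Suppose that $R_\theta=\pi^*R_{\tilde\theta}$, where $\pi$ is rational of degree at least $2$. Suppose also that $\tilde\theta\notin\QQ^3$, and that $\tilde\theta$ is of neither of the forms $(1,\lambda,\lambda)$ and $(\frac12,\frac12,\lambda)$. Then $\theta$ has one of the forms $(\lambda,\lambda,\mu)$, $(\frac12,\lambda,2\lambda)$, $(\frac13,\lambda,3\lambda)$.
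\end{fct}

Call an admissible triple \emph{reduced} if it has none of these three forms. For each reduced triple, fix one choice of order and signs. Let $\theta$ be admissible. Composing at most two of the maps above with M\"obius transformations, we obtain a reduced triple $\theta^*$ and $\pi_\theta\in\QQ(Y)$ with $R_\theta=\pi_\theta^*R_{\theta^*}$, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$\theta$ & $\theta^*$ & $\deg\pi_\theta$\\
\hline
$(\lambda,\lambda,\lambda)$ & $(\frac12,\frac13,\frac\lambda2)$ & $6$\\
$(\lambda,\lambda,4\lambda)$ & $(\frac12,\frac13,\lambda)$ & $6$\\
$(\lambda,\lambda,2\lambda)$ & $(\frac12,\frac14,\lambda)$ & $4$\\
any other $(\lambda,\lambda,\mu)$ & $(\frac12,\lambda,\frac\mu2)$ & $2$\\
$(\frac12,\lambda,2\lambda)$ & $(\frac12,\frac13,\lambda)$ & $3$\\
$(\frac13,\lambda,3\lambda)$ & $(\frac12,\frac13,\lambda)$ & $4$\\
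reduced & $\theta$ & $1$\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm:triangle}
For $1\leq i\leq n$, let $y_i$ solve the triangle equation with admissible triple $\theta^{(i)}$ and right-hand side $a_i$. Suppose that each $y_i$ has order at least two over $K$. Then
\[
\td_KK\gen{y_1,\dots,y_n}=3\cdot\#\big\{\big((\theta^{(i)})^*,\,a_i,\,\pi_{\theta^{(i)}}(y_i)\big):1\leq i\leq n\big\}.
\]
In particular, the generic types of two such equations are nonorthogonal if and only if they have the same $\theta^*$ and the same $a$.
\end{thm}

\begin{proof}
Replacing $y_i$ by $\pi_{\theta^{(i)}}(y_i)$, we may assume that all the triples are reduced. Let $\theta$ be reduced, write $R_\theta=\pi^*R^\circ$ as in Theorem \ref{thm:core}, and let $d=\deg\pi$. Then $R^\circ$ is Fuchsian and nonconstant. It is not separable, because a pullback of a separable function is separable.

Above a singular point of $R^\circ$, every point other than $0,1,\infty$ is ramified. Four singular points would therefore have at most $3+(4d-3)/2<2d+2$ preimages, whereas the Riemann-Hurwitz formula gives at least $2d+2$. So $R^\circ$ has at most three singular points, and after a constant M\"obius transformation it is some $R_{\tilde\theta}$. Lemma \ref{lem:septri} and Fact \ref{fct:goursat} now give $d=1$.

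By Theorem \ref{thm:core}, it remains to consider $h\in{\rm PGL}_2(\CC)$ with $R_{\theta^{(i)}}=h^*R_{\theta^{(j)}}$. All three of $0,1,\infty$ are singular, since otherwise the triple would be $(1,\lambda,\lambda)$. So $h$ permutes these points and matches their exponents, and therefore $\theta^{(i)}=\theta^{(j)}$. The entries of a reduced triple are distinct up to sign, so $h$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The criterion for minimality follows from Theorem \ref{thm:min} and Lemma \ref{lem:septri}. Parts (1) and (2) follow from Theorem \ref{thm:triangle} and the table. The condition in (3) is $r_0+r_1+r_\infty\leq1$, so Proposition \ref{prop:sm} applies.
\end{proof}

\begin{cor}\label{cor:generic}
If the entries of $\theta\in\U^3$ are algebraically independent over $\QQ$, then for every $a\in\U$ the triangle equation is strongly minimal and strictly disintegrated. When $\theta\notin\CC^3$, it is enough that no entry is rational and that no two entries agree up to sign.
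\end{cor}

\begin{proof}
Use Fact \ref{fct:generic} if $\theta\in\CC^3$, and Theorem \ref{main} otherwise.
\end{proof}

Finally, (H) cannot be dropped from Theorem \ref{thm:min} when the poles move.

\begin{exam}
Let $t'=1$, $a=0$ and $R=-4/(Y^2-t)$. This $R$ is nonconstant and Fuchsian. It is not separable, since its poles are nonconstant. However, the logarithmic derivative $4Y/(Y^2-t)$ solves \eqref{ric}, so (H) fails. Put $\psi=y^2-t$ and $v=u-(4yp+2)/\psi$. Then \eqref{der} gives $v'=\frac12v^2+2v/\psi$, and hence
\[
\frac{\psi^2v^2}{p}=\frac{\big((y^2-t)y''-4y(y')^2-2y'\big)^2}{(y')^3}
\]
is a first integral. So the generic type is not minimal.
\end{exam}

\end{document}
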